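\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ranks in plane increasing trees]{Random plane increasing trees: an elementary count of vertices by rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{increasing tree, leaves, ranks, fringe subtrees, bounded differences}
\subjclass[2020]{05A16, 05C05, 05C80, 60C05}

\begin{abstract}
We give a short, self-contained proof of the theorem of B\'ona and Pittel that the ranks of finitely many random vertices of a random plane increasing tree of size $n$ are asymptotically independent, with a common limit distribution $\{c_k\}$ and relative error $O(n^{-1})$. The tree is coded by independent choices so that altering one choice changes the children of at most two vertices. We prove that $c_k$ and $\sum_{j\ge k}c_j$ are both of order $1/(2k+3)!!$, and that the tail is super-exponentially small uniformly in $n$. This corrects the tail inequality stated by B\'ona and Pittel, which holds if and only if $k\le 7$. We also show that with probability $1-O(n^{-0.99\eps})$ the largest rank is within a factor $1\pm\eps$ of $\log n/\log\log n$, which answers a question of theirs.
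\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and Background}
A \emph{plane increasing tree}, or here just a \emph{tree}, is a rooted tree on $[n]=\{1,\dots,n\}$ in which labels increase away from the root and siblings are ordered from left to right. Let $T_n$ be a uniformly random tree on $[n]$. The \emph{fringe subtree} of a vertex $v$ consists of $v$ and its descendants. The \emph{rank} of $v$ is the distance from $v$ to the nearest leaf (childless vertex) of that subtree. How are the ranks in $T_n$ distributed when $n$ is large?

Devroye and Janson \cite{DJ} treated such questions by means of the fringe distributions of Aldous \cite{Aldous}. Holmgren and Janson \cite{HJ} did so for trees generated by general branching processes, a class that contains $T_n$. Their method rests on the limit theory of those processes, and shows that the rank distribution converges, without giving a rate. Fuchs \cite{Fuchs} studied the number of fringe subtrees of a given size. Ralaivaosaona and Wagner \cite{RW} used generating functions to obtain a linear variance and a normal limit for many sums over fringe subtrees. Recently Stepanyants, Krapivsky, Hartle and Krioukov \cite{SKHK} found factorial tails and linear variance bounds for an unrooted version of rank in uniform recursive trees.

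The quantitative results for $T_n$ are due to B\'ona and Pittel \cite{BP}; throughout, we refer to the arXiv version of their paper. They handle a single vertex by analytic continuation and contour integration. For tuples of vertices they use a system of differential equations and inequalities with sums over ordered set partitions, and for the tail they analyze a randomized search for a leaf. Our aim is to reach their results without these tools.

\subsection{Our Main Results}
Let $X_k(n)$ and $X_{>k}(n)$ be the numbers of vertices of $T_n$ of rank $k$ and of rank more than $k$. In Theorem \ref{one} we prove that
\[
|\E X_k(n)-c_kn|\le 1
\]
for all $n$ and $k$, where $\{c_k\}$ is a probability distribution given by the same integrals as in \cite{BP}. In Theorem \ref{tuples} we prove that the ranks $R_n(1),\dots,R_n(r)$ of $r$ distinct random vertices satisfy
\[
\PP\bigl(R_n(1)=k_1,\dots,R_n(r)=k_r\bigr)=\bigl(1+O(n^{-1})\bigr)\prod_{i=1}^r c_{k_i}.
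\]

For the tail, Theorem \ref{tail} gives
\[
\frac{2}{(2k+3)!!}\le c_k\le\sum_{j\ge k}c_j\le\frac{30}{(2k+3)!!},
\qquad
\sup_n\frac{\E X_{>k}(n)}{n}\le\frac{30}{(2k+3)!!}.
\]
The last estimate strengthens the bound $O(\rho^k)$, for each $\rho\in(0,1)$, of \cite{BP}. The first one shows that one statement of \cite{BP} has to be amended. It is asserted there that
\begin{equation}\label{claimed}
1-\sum_{j\le k}c_j\le \frac{3^{k+1}}{(2k+1)!}
\end{equation}
for all $k$. \emph{This is false for every $k\ge8$}, and Theorem \ref{tail} replaces it with the true order of magnitude. In the Appendix we make the comparison, and prove \eqref{claimed} for $k\le7$.

Finally, Theorem \ref{largest} places the largest rank, divided by $\log n/\log\log n$, in $[1-\eps,1+\eps]$ with probability $1-O(n^{-0.99\eps})$. The interval in \cite{BP} is $[1-\eps,1.5+\eps]$, and the authors ask whether $1.5$ can be lowered to $1$ at no cost in probability.

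The main saving comes from Proposition \ref{variance}, a variance bound that makes it unnecessary to enumerate tuples at all. The code behind it is the classical first-child, next-sibling description of a plane tree, used as a copying rule in the spirit of Krapivsky and Redner \cite{KR}. Bounded differences were applied to degree counts under preferential attachment by Bollob\'as, Riordan, Spencer and Tusn\'ady \cite{BRST}. Proposition \ref{sizes} is known (see \cite{Fuchs,RW}), and our use of it follows \cite{DJ,HJ}. From \cite{BP} we take the recurrence \eqref{rec}, the first of its two uses in Lemma \ref{root}, and the idea of finding high ranks on fringe paths. Everything that we use is proved below.

\section{Counting vertices via the growth process}

A tree on $[j-1]$ has $2j-3$ \emph{slots} for a new leaf $j$. The slot $u^{\downarrow}$, for $1\le u<j$, makes $j$ the leftmost child of $u$. The slot $u^{\to}$, for $2\le u<j$, makes $j$ the sibling immediately to the right of $u$. Note that this list of names does not depend on the tree. Recording the slot $\xi_j$ taken by each vertex $j$, we get a bijection between trees on $[n]$ and \emph{codes} $(\xi_2,\dots,\xi_n)$. So there are $(2n-3)!!$ trees on $[n]$, where $(-1)!!=1$, and $T_n$ is obtained by choosing $\xi_2,\dots,\xi_n$ uniformly and \emph{independently}.

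\subsection{Fringe subtrees of a given size}
Let $N_m(n)$ be the number of fringe subtrees of $T_n$ with $m$ vertices. These subtrees are disjoint. If one of them is replaced by any other plane increasing tree on the same labels, the result is a tree whose fringe subtrees of size $m$ have the same label sets as before. Therefore
\begin{quote}
$(*)$ given their label sets, the fringe subtrees of size $m$ are independent copies of $T_m$, up to order-preserving relabeling.
\end{quote}

\begin{proposition}\label{sizes}
For $1\le m<n$, we have $\E N_m(n)=\dfrac{2n-1}{4m^2-1}$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being empty. Let $m\le n$, and put vertex $n+1$ into one of the $2n-1$ slots of $T_n$. It enlarges a given fringe subtree of size $m$ with probability $\frac{2m-1}{2n-1}$. So the expected number of fringe subtrees of size $m$ that keep their size is $\frac{2n-2m}{4m^2-1}$. This holds for $m=n$ too, when there are none.

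The expected number of new fringe subtrees of size $m$ is $\frac1{2m-1}$. This is clear for $m=1$, and for $m>1$ the number is $\frac{2m-3}{2n-1}\,\E N_{m-1}(n)=\frac1{2m-1}$. Hence
\[
\E N_m(n+1)=\frac{2n-2m}{4m^2-1}+\frac1{2m-1}=\frac{2n+1}{4m^2-1}.\qedhere
\]
\end{proof}

\subsection{Changing one entry of the code}
Call a property of a vertex $v$ \emph{$k$-local} if it is determined by the sets of children of $v$ and of the descendants of $v$ at distance at most $k$. Having rank $k$ is $k$-local. So is having a fringe subtree of size $k+1$, since such a subtree has height at most $k$.

\begin{proposition}\label{variance}
The number $Y$ of vertices of $T_n$ with a given $k$-local property satisfies $\Var Y\le (k+1)^2n$.
\end{proposition}

\begin{proof}
Take two codes that differ only in $\xi_i$, and let $p$ and $p'$ be the parents of $i$ in the two trees. Let $D$ be the smallest set that contains $i$ and contains every $j>i$ such that $\xi_j=u^{\to}$ with $u\in D$. The parent of $j$ is $u$ if $\xi_j=u^{\downarrow}$, and it is the parent of $u$ if $\xi_j=u^{\to}$. By induction on $j$, every $j\in D$ has parent $p$ in the first tree and $p'$ in the second, while every other non-root vertex keeps its parent. Thus \emph{only $p$ and $p'$ can have different sets of children in the two trees.}

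It follows that a vertex can gain or lose the property only if, in the first tree, it is $p$, or $p'$, or one of the $k$ nearest ancestors of either. So $Y$ changes by at most $2(k+1)$.

The rest is standard. The differences
\[
\Delta_i=\E[Y\mid\xi_2,\dots,\xi_i]-\E[Y\mid\xi_2,\dots,\xi_{i-1}],\qquad 2\le i\le n,
\]
are orthogonal and add up to $Y-\E Y$. Given $\xi_2,\dots,\xi_{i-1}$, the variable $\Delta_i$ has mean zero and, by independence of the entries, lies in an interval of length $2(k+1)$. Hence $\E\Delta_i^2\le(k+1)^2$.
\end{proof}

\begin{example}
In the tree with code $(1^{\downarrow},2^{\downarrow},3^{\to},3^{\downarrow},2^{\downarrow})$, vertex $2$ has children $6,3,4$, and vertex $5$ is the child of $3$. Changing $\xi_3$ to $1^{\downarrow}$ moves $D=\{3,4\}$ from $p=2$ to $p'=1$. Vertices $2$, $5$ and $6$ keep their parents.
\end{example}

\section{Asymptotics for the ranks in $T_n$}

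We first apply Proposition \ref{sizes} to a single vertex and to the tail. Proposition \ref{variance} will then take care of tuples and of the largest rank.

\medskip\noindent
{\bf Notation.} Let $p_k(m)$ be the probability that the root of $T_m$ has rank $k$, and put
\[
w_m=\frac{2}{4m^2-1}=\frac1{2m-1}-\frac1{2m+1},\qquad c_k=\sum_{m\ge1}w_m\,p_k(m).
\]
Let $B_k(x)=\sum_{m\ge1}(2m-3)!!\,p_k(m)\,x^m/m!$ be the exponential generating function of trees whose root has rank $k$. We use it only for real $x\in[0,1/2]$. A subscript $\ge k$ denotes summation over all ranks that are at least $k$. By the binomial series, $B_{\ge0}(x)=1-\sqrt{1-2x}$.

\subsection{Counting single vertices by rank}

\begin{theorem}\label{one}
The numbers $c_k$ are positive and add up to $1$. For all $n\ge1$ and $k\ge0$,
\[
|\E X_k(n)-c_kn|\le1,\qquad\text{and}\qquad c_k=2\int_0^{1/2}\sqrt{1-2x}\,B_k'(x)\,dx .
\]
\end{theorem}

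\begin{proof}
We have $\sum_kc_k=\sum_mw_m=1$, and the path with $k$ edges shows that $c_k>0$. Sort the vertices by the size of their fringe subtrees. By $(*)$ and Proposition \ref{sizes},
\begin{equation}\label{exact}
\E X_k(n)=p_k(n)+\bigl(n-\tfrac12\bigr)\sum_{m<n}w_m\,p_k(m),
\end{equation}
where the first term accounts for the root. Therefore
\[
\E X_k(n)-c_kn=p_k(n)-\tfrac12c_k-\bigl(n-\tfrac12\bigr)\sum_{m\ge n}w_m\,p_k(m).
\]
Since $\sum_{m\ge n}w_m=1/(2n-1)$, each subtracted term lies in $[0,1/2]$, and the inequality follows. To get the formula for $c_k$, integrate term by term, using the Beta integral
\begin{equation}\label{beta}
2\int_0^{1/2}\sqrt{1-2x}\,\frac{x^{m-1}}{(m-1)!}\,dx=\frac{2}{(2m+1)!!}=\frac{w_m}{(2m-3)!!}.\qedhere
\end{equation}
\end{proof}

\noindent
{\bf Note.} For example, $c_0=w_1=2/3$. The integrals for $c_1,c_2,c_3$ are evaluated in \cite{BP}, and we do not repeat that computation.

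\subsection{How small is the tail?}
A single tree, the path with $k$ edges, contributes $x^k/k!$ to $B'_{\ge k}(x)$. The next lemma says that all the other trees change this by only a bounded factor.

\begin{lemma}\label{root}
For $k\ge2$ and $0\le x\le1/2$, we have $B_{\ge k}'(x)\le 15\,x^k/k!$.
\end{lemma}

\begin{proof}
First,
\[
B_{\ge1}(x)=1-x-\sqrt{1-2x}=\frac{x^2}{1-x+\sqrt{1-2x}}\le 2x^2\le\frac12.
\]
A root has rank at least $k+1$ exactly when its removal leaves a nonempty sequence of trees whose roots have rank at least $k$. So
\begin{equation}\label{rec}
B_{\ge k+1}'=\frac{B_{\ge k}}{1-B_{\ge k}},\qquad B_{\ge k+1}(0)=0\qquad(k\ge1).
\end{equation}
We use this twice. The denominator is at least $1/2$, so by induction
\[
B_{\ge k}(x)\le\frac{(2x)^{k+1}}{(k+1)!}\le\frac1{(k+1)!}.
\]
The denominator is therefore at least $1-1/(k+1)!$. Starting again from $B_{\ge1}(x)\le4x^2/2!$, we obtain by induction
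\[
B'_{\ge k}(x)\le\frac{4x^k}{k!}\prod_{j=2}^{k}\Bigl(1-\frac1{j!}\Bigr)^{-1}.
\]
Finally, $\prod_{j\ge2}(1-1/j!)\ge1-\sum_{j\ge2}1/j!=3-e>4/15$.
\end{proof}

\begin{theorem}\label{tail}
For all $k\ge0$ and $n\ge1$,
\[
\frac2{(2k+3)!!}\le c_k\le c_{\ge k}\le\frac{30}{(2k+3)!!},\qquad\text{and}\qquad \E X_{>k}(n)\le n\,c_{\ge k}.
\]
\end{theorem}

\begin{proof}
Insert $B_k'(x)\ge x^k/k!$ and Lemma \ref{root} into the integral of Theorem \ref{one}, and apply \eqref{beta} with $m=k+1$. This gives the bounds on $c_k$ and $c_{\ge k}$; for $k\le1$ the upper bound exceeds $1$ and needs no proof.

The leftmost child of a vertex of rank more than $k$ has rank at least $k$. So $X_{>k}(n)$ is at most the number of \emph{non-root} vertices of rank at least $k$. By \eqref{exact}, that number has mean at most $nc_{\ge k}$.
\end{proof}

\subsection{Ranks of $r$-tuples of vertices}

\begin{theorem}\label{tuples}
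Let $R_n(1),\dots,R_n(r)$ be the ranks of a uniformly random ordered $r$-tuple of distinct vertices of $T_n$, where $r\le n$. If $0\le k_1,\dots,k_r\le K$, then
\[
\Bigl|\PP\bigl(R_n(1)=k_1,\dots,R_n(r)=k_r\bigr)-\prod_{i=1}^rc_{k_i}\Bigr|\le\frac{r^2(K+1)^2}{n}.
\]
Consequently, for fixed $k_1,\dots,k_r$ this probability is $(1+O(n^{-1}))\prod_ic_{k_i}$, and the expected number of $r$-tuples of distinct vertices with these ranks is $(1+O(n^{-1}))\,n^r\prod_ic_{k_i}$.
\end{theorem}

\begin{proof}
Put $Y_i=X_{k_i}(n)/n$ and $\mu_i=\E Y_i$. If the vertices are sampled with replacement, the probability in question becomes $\E\prod_iY_i$. This changes it by no more than the probability of a repetition, which is at most $\binom r2/n$.

On $[0,1]^r$, the function $y_1\cdots y_r$ has zero pure second derivatives, and its mixed second derivatives lie in $[0,1]$. Apply Taylor's formula at $(\mu_1,\dots,\mu_r)$. The linear terms have mean zero, so by Cauchy--Schwarz and Proposition \ref{variance},
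\[
\Bigl|\E\prod_iY_i-\prod_i\mu_i\Bigr|\le\sum_{i<j}\E\bigl|(Y_i-\mu_i)(Y_j-\mu_j)\bigr|\le\binom r2\frac{(K+1)^2}{n}.
\]
By Theorem \ref{one}, $|\prod_i\mu_i-\prod_ic_{k_i}|\le r/n$. Now add the three errors, noting that $2\binom r2+r=r^2$. The relative estimates follow because every $c_k$ is positive.
\end{proof}

\subsection{The largest rank}
Let $\mathcal R_n$ be the largest rank in $T_n$, and let $L=\log n/\log\log n$. Let $Z_k$ be the number of vertices whose fringe subtree is a path with $k$ edges, starting at that vertex. All these vertices have rank $k$.

\begin{theorem}\label{largest}
For fixed $\eps>0$, we have $\PP(\mathcal R_n>(1+\eps)L)\le n^{-\eps+o(1)}$. If $\eps\in(0,1)$ and $k=(1-\eps)L+O(1)$, then $\PP(Z_k<n^{\eps})=O(n^{-\eps})$. Consequently, for $\eps\in(0,1)$,
\[
\PP\bigl(1-\eps\le\mathcal R_n/L\le1+\eps\bigr)=1-O(n^{-0.99\eps}).
\]
\end{theorem}

\begin{proof}
If $k=aL+O(1)$ with $a>0$ fixed, then
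\[
\log\,(2k+3)!!=k\log k+O(k)=a\log n-(a+o(1))L\log\log\log n.
\]
So $(2k+3)!!$ is both $n^{a+o(1)}$ and $o(n^a)$. For $k=\lfloor(1+\eps)L\rfloor$, Theorem \ref{tail} now gives $\PP(\mathcal R_n>k)\le\E X_{>k}(n)\le n^{-\eps+o(1)}$.

Next let $k=(1-\eps)L+O(1)$ and $N=N_{k+1}(n)$. By $(*)$, given $N$, the variable $Z_k$ is binomial with parameters $N$ and $q=1/(2k-1)!!$. Hence, for large $n$,
\[
\E Z_k=q\,\E N=\frac{2n-1}{(2k+3)!!}\ge2n^{\eps},\qquad \Var Z_k\le\E Z_k+q^2\Var N.
\]
By Propositions \ref{sizes} and \ref{variance},
\[
\frac{\Var Z_k}{(\E Z_k)^2}\le\frac1{\E Z_k}+\frac{\Var N}{(\E N)^2}=O\Bigl(n^{-\eps}+\frac{k^6}{n}\Bigr)=O(n^{-\eps}).
\]
Chebyshev's inequality proves the second claim. Taking $k=\lceil(1-\eps)L\rceil$ and using the first claim, we get the third.
\end{proof}

\section*{Appendix. The exact range of inequality \eqref{claimed}}

None of the theorems above depends on this appendix. We show that \eqref{claimed} holds if and only if $k\le7$. Rewrite it as $\lambda_k\le\theta_k$, where
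\[
\lambda_k=\frac{(2k+5)!!}{2}\,c_{\ge k+1},\qquad
\theta_k=\Bigl(\frac32\Bigr)^{k+1}\frac{(2k+3)(2k+5)}{k!}.
\]
By Theorem \ref{tail}, $1\le\lambda_k\le15$. The sequence $\theta_k$ decreases for $k\ge2$, and $\theta_8<0.39$, so \eqref{claimed} fails for all $k\ge8$. For $k\le5$ we have $\theta_k>18$, so \eqref{claimed} holds.

The two remaining cases, with $\theta_6>6$ and $\theta_7>1.64$, need a few more terms in Lemma \ref{root}. Put
\[
Q_j(x)=\frac{x^j}{j!}+\frac{3x^{j+1}}{(j+1)!}+\frac{21x^{j+2}}{(j+2)!}+\frac{2910\,x^{j+3}}{(j+3)!},\qquad\beta_j=B_{\ge j}(1/2).
\]
The series $B'_{\ge2}=B_{\ge1}/(1-B_{\ge1})$ has nonnegative coefficients and agrees with $Q_2$ through the term $x^4$. Both equal $1$ at $x=1/2$. Hence $B'_{\ge2}\le Q_2$ on $[0,1/2]$, and $\beta_2\le Q_3(1/2)<1/10$. The series $B_{\ge j}$ starts at $x^{j+1}$, so $B_{\ge j}(x)\le\beta_j(2x)^{j+1}$, and \eqref{rec} gives inductively
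\[
\beta_{j+1}\le\frac{\beta_j}{2(j+2)(1-\beta_j)}\le\frac{\beta_j}7\qquad(j\ge2).
\]
Thus $\prod_{j\ge2}(1-\beta_j)\ge1-\sum_{j\ge2}\beta_j\ge53/60$. By \eqref{rec} again, $B'_{\ge j}\le\frac{60}{53}Q_j$ for all $j\ge2$. Taking $j=k+1$ and using \eqref{beta}, we find
\[
\lambda_k\le\frac{60}{53}\Bigl(1+\frac3{2k+7}+\frac{21}{(2k+7)(2k+9)}+\frac{2910}{(2k+7)(2k+9)(2k+11)}\Bigr).
\]
So $\lambda_6<1.73<\theta_6$ and $\lambda_7<1.62<\theta_7$, as required.

\medskip\noindent
{\bf Note.} One faulty step in the derivation of \eqref{claimed} in \cite{BP} is the substitution $\tau=1-\sqrt{1-2x}$. In the notation used there, the chain rule produces a term $-(1-\tau)^{-1}\Pi'_{>k}(\tau)$, which is recorded with the index $k-1$ in place of $k$.

\end{document}
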